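\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Ib}{\overline{I}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\bd}{\mathrm{b}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
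\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The conjugate uniformization over arbitrary fields]{The conjugate uniformization over arbitrary non-archimedean fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the conjugate uniformization of $p$-divisible groups and formal semi-abelian schemes from discretely valued fields with perfect residue field to all non-archimedean fields $K/\Qp$. With no hypothesis on the field or the group, its kernel consists of the points that become $p$-divisible over an extension with bounded different. The proof rests on a version of Sen's theorem valid over every $K$. We describe the image when $C(1)$ has no Galois invariants, and show that the description fails over every other non-perfectoid field. We also treat bad reduction and smooth families. Finally, answering a question of Howe--Morrow--Wear, we show that over a $p$-adic field the target contains no rigid analytic variety of positive dimension.
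\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, results, and context}

Fix a field $K\supset\Qp$ that is complete for a real valuation $v$ with $v(p)=1$. The value group and the residue field are arbitrary; we reserve the term \emph{$p$-adic field} for the case where the first is discrete and the second is perfect. Let $\Kb$ be an algebraic closure, $\OO$ its valuation ring, $C$ its completion, and $\Gamma=\Gal(\Kb/K)$. The \emph{Faltings extension} of $K$ is the $C$-Banach space
\[ \EE_K=\EE_K^+[1/p],\qquad \EE_K^+=\varprojlim_n\Omega^1_{\OO/\OO_K}[p^n]. \]
It receives a map $\iota\colon C(1)\to\EE_K$, $(\zeta_{p^n})_n\mapsto(\dlog\zeta_{p^n})_n$, which is an isomorphism if $K$ is a $p$-adic field \cite{fontaine}.

Let $G$ be a $p$-divisible group or a $p$-adic formal semi-abelian scheme over $\OO_K$. Fontaine's integral $(x_n)_n\mapsto(\omega\mapsto(x_n^*\omega)_n)$ is a map
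\[ I\colon T_pG\to\Lie G\otimes_{\OO_K}\EE_K . \]
Applying it to the $p$-divisible groups of the $1$-motives $\mathbb{Z}\to G$, in the manner of Howe--Morrow--Wear \cite{hmw}, gives a homomorphism
\[ \Ib\colon G(\OO_K)\to J_G:=(\Lie G\otimes_{\OO_K}\EE_K)/I(T_pG). \]
Over a $p$-adic field this is the conjugate uniformization map of \cite{imz,hmw}, and \cite[Theorem 1.1]{hmw} determines its kernel and the image of $G[p^\infty](\OO_K)$ provided that $T_pG(K^\ur)=0$. Here, as there, $G[p^\infty](\OO_K)=\varprojlim_m G[p^\infty](\OO_K/p^m)$.

We need two notions to state the result over a general field. An algebraic extension $M/K$ has \emph{bounded different} if the valuations of the differents of its finite subextensions are bounded. For a $\Zp$-representation $T$ of $\Gamma$, let $T^\bd$ be the set of elements fixed by $\Gal(\Kb/M)$ for some such $M$. Next, let $B_e=B_\crys(\OO_C)^{\varphi=1}$. Following Bloch--Kato \cite{bk}, call an extension $T'$ of $\Zp$ by $T$ \emph{exponential} if $1$ lifts to an invariant element of $T'\otimes B_e$.

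\begin{theorem}\label{thm.main}
Let $K$ be any non-archimedean field over $\Qp$, and let $G$ be a $p$-divisible group or a $p$-adic formal semi-abelian scheme over $\OO_K$.
\begin{enumerate}
\item $\Ker I=(T_pG)^\bd$, and $\Ker\Ib$ is the set of points that admit a compatible system of $p$-power roots over some extension of $K$ with bounded different.
\item Suppose $C(1)^\Gamma=0$. Then $y\in J_G$ lies in $\Ib(G[p^\infty](\OO_K))$ if and only if
\begin{enumerate}
\item $y$ is fixed by $\Gamma$, and
\item the extension $T_y$ of $\Zp$ by $I(T_pG)$, pulled back along $\Zp\to J_G$, $1\mapsto y$, is the push-out of an exponential extension of $\Zp$ by $T_pG$.
\end{enumerate}
\item Suppose $C(1)^\Gamma\neq0$. Then either $K$ is perfectoid and $\EE_K=0$, or the conclusion of \textup{(2)} is false for $G=\mu_{p^\infty}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem.main}\leavevmode
\begin{enumerate}
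\item If $(T_pG)^\bd=0$, then $\Ker\Ib$ is the group of $p$-divisible elements of $G(\OO_K)$ (see \S\ref{ss.kernel}), and (b) says that $T_y$ is exponential. If moreover $K$ is a $p$-adic field, this means that $1$ has a $\varphi$-fixed lift to $D_\crys(T_y[1/p])$. Equivalently, $T_y[1/p]$ is crystalline and the slope zero part of the extension of isocrystals splits. These are conditions (b) and (c) of \cite[Theorem 1.1]{hmw}.
\item The condition $C(1)^\Gamma=0$ holds for every discretely valued $K$: it holds for $p$-adic fields \cite{tate}, and $K$ embeds in one. It also holds for the completion of an algebraic extension $L$ of a $p$-adic field, unless that completion is perfectoid. Indeed, $\Omega^1_{\OO_{\overline L}/\OO_L}$ is generated by the $\dlog\zeta_{p^n}$ \cite{fontaine}, so this follows from (D4) in \S\ref{s.prelim} and Proposition \ref{prop.vanishing}.
\item Changing the target does not help when $C(1)^\Gamma\ne0$. Let $\mathcal F\supset C(1)$ be any semilinear representation. Suppose a map $1+\mf m_K\to(\mathcal F/\Zp(1))^\Gamma$ lifts the Kummer map, kills the $p$-divisible elements, and reaches every $y$ with $T_y$ exponential. The class of an element of $\mathcal F^\Gamma$ has split $T_y$, so it comes from a $p$-divisible point and is zero. Thus the $K$-vector space $\mathcal F^\Gamma$ lies in $\Zp(1)$, and so it vanishes.
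\end{enumerate}
\end{remark}

For discrete valuations the statement takes its familiar form, with no condition on the residue field.

\begin{corollary}\label{cor.discrete}
Suppose $K$ is discretely valued. Then $\Ker I=T_pG(K^\ur)$, the kernel of $\Ib$ is the set of points that become $p$-divisible over $K^\ur$, and $\Ib(G[p^\infty](\OO_K))$ is described by \textup{(a)} and \textup{(b)}.
\end{corollary}
\begin{proof}
By Theorem \ref{thm.main} and the construction of $\Ib$, it is enough to show that $W=(T_pH)^\bd$ is unramified for every $p$-divisible group $H/\OO_K$. Each $W/p^n$ extends to a finite flat group scheme by schematic closure, so $W=T_pH'$ for a $p$-divisible group $H'/\OO_K$ \cite[Proposition 2.3.1]{raynaud}. By Proposition \ref{prop.kernel}, $W\otimes C$ is trivial, hence so is its subrepresentation $\Lie H'\otimes C(1)$. As $C(1)^\Gamma=0$, the group $H'$ is \'etale.
\end{proof}

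Over the fields in Theorem \ref{thm.main}(2), no integral model is needed. Recall that a semi-abeloid variety is an extension of an abeloid variety by a torus, and that $G\langle p^\infty\rangle\subset G$ is the open subgroup of points with $p^nx\to0$. Dualizable groups are recalled in \S\ref{s.prelim}.

\begin{theorem}\label{thm.bad}
Suppose $C(1)^\Gamma=0$. The maps $I$ and $\Ib\colon G(K)\to J_G$ extend functorially to semi-abeloid varieties and dualizable analytic $p$-divisible groups $G/K$. For these groups $\Ker I=(T_pG)^\bd$, the kernel of $\Ib$ is the set of points whose Kummer class comes from $H^1(K,(T_pG)^\bd)$, and $\Ib(G\langle p^\infty\rangle(K))$ is described by \textup{(a)} and \textup{(b)}. If $G$ is semi-abeloid, then $\Ker\Ib$ is also described by Theorem \ref{thm.main}\textup{(1)}.
\end{theorem}

Now let $K$ be a $p$-adic field. Then $J_G$ is the group of $C$-points of a diamond $\mathcal J_G=(\Lie G\otimes\mathbb G_a(1))/I(T_pG)$ over $K$. It is asked in \cite[\S7]{hmw} whether $\mathcal J_G$ has rigid analytic subdiamonds of positive dimension, and whether these can be matched with subvarieties of $G$. The answer is no.

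\begin{theorem}\label{thm.question}
Let $K$ be a $p$-adic field and let $G$ be as in Theorem \ref{thm.main} or Theorem \ref{thm.bad}. Every map over $K$ from a geometrically connected rigid analytic variety to $\mathcal J_G$ is constant. In particular, $\mathcal J_G$ has no rigid analytic subdiamond of positive dimension.
\end{theorem}

There is nevertheless a conjugate uniformization over a smooth base, once $\mathbb G_a(1)$ is replaced by the Faltings extension of that base. This is Theorem \ref{thm.families}.

\subsection{Earlier work}
Iovita--Morrow--Zaharescu \cite{imz} introduced the uniformization for abelian varieties with good reduction. It was extended in \cite{hmw} as recalled above, and to semistable reduction by Nguyen-Dang \cite{nd}. The strongest previous results known to us are those of Nguyen-Dang--Shen--Zhao \cite{nsz}. They treat abeloid varieties and dualizable analytic $p$-divisible groups, interpret $\Ib$ as a boundary map in Galois cohomology, and determine its image and its kernel, the latter without assuming $I$ injective. All of these works are over $p$-adic fields, and for such fields Theorem \ref{thm.bad} should be credited to \cite{nsz}.

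Several ingredients have a history of their own. Theorem \ref{thm.sen} extends a theorem of Sen \cite{sen}, which Ohkubo \cite[Theorem 2.1]{ohkubo} had generalized to discrete valuations with imperfect residue field. Proposition \ref{prop.vanishing} follows from Hyodo's computation \cite{hyodo} when $K$ is discretely valued. He has used the Faltings extension to carry Fontaine's method over to imperfect residue fields \cite{he1}. In \cite{he2} he bounds the differents of Kummer towers over non-discrete fields by means of \cite{gr}, and announces a general computation of the Galois cohomology of $C$. Our proof of Proposition \ref{prop.vanishing} uses this idea, and we claim no priority for that proposition. Lemma \ref{lem.exp} is the argument of \cite[Example 3.10.1]{bk}.

\subsection{Outline of the proof}
Over a $p$-adic field, $\Ker I$ has Hodge--Tate weight zero, and the theory of crystalline representations shows that it is unramified. Over a general field there is no such theory, and $C(1)$ may be isomorphic to $C$. We replace both steps. Absolute differentials on the Cartier dual trivialize $\Ker I\otimes C$ (\S\ref{s.proof}). Then we show that a trivialization bounds the different, by evaluating an analytic cocycle of top degree on algebraic approximations to it (\S\ref{s.sen}). For the image, the main point is that $\EE_K^\Gamma=0$ (\S\ref{s.cohomology}). Theorem \ref{thm.bad} and families are treated in \S\ref{s.other}, and Theorem \ref{thm.question} in \S\ref{s.geometry}.

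\section{Preliminaries}\label{s.prelim}

All cohomology is continuous. A finite-dimensional semilinear $C$-representation of $\Gamma$ is \emph{trivial} if it has an invariant basis. Subrepresentations and quotients of trivial representations are trivial, and by Hilbert 90 triviality can be checked after a finite extension of $K$. We use Ax's theorem \cite{ax} in this form: if $z\in C$ and $\sigma z\equiv z \bmod p^m\OO_C$ for all $\sigma\in\Gamma$, then $z$ is congruent modulo $p^{m-2}\OO_C$ to an element of $K$.

\subsection{Differentials}
Let $F\supset\Qp$ be henselian for a real valuation, and let $L/F$ be algebraic. Put $\Omega_F=\Omega^1_{\OO_F/\Zp}$ and $\Omega_{L/F}=\Omega^1_{\OO_L/\OO_F}$. The module $\Omega_F$ is generated by the $\dlog u$ with $u\in\OO_F^\times$. In particular $\Omega_{\overline F}$ is $p$-divisible. For $L/F$ finite, the valuation of the different is
\[ \mf d(L/F)=\sup\{v(a): a\in L^\times,\ \Tr_{L/F}(a^{-1}\OO_L)\subset\OO_F\}. \]
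We use the following results of Fontaine and Gabber--Ramero.
\begin{enumerate}
\item[(D1)] The cotangent complex of $\OO_L/\OO_F$ has homology only in degree zero \cite[\S6.3]{gr}. Hence $0\to\OO_L\otimes\Omega_F\to\Omega_L\to\Omega_{L/F}\to0$ is exact.
\item[(D2)] The torsion submodule of $\Omega_{\overline F}$ is generated by the $\dlog\zeta_{p^n}$, and the annihilator of $\dlog\zeta_{p^n}$ is $\{v\ge n-\frac1{p-1}\}$ (\cite[Th\'eor\`eme 1]{fontaine} and \cite[Theorem 6.5.20]{gr}).
\item[(D3)] For $L/F$ finite, the zeroth Fitting ideal of $\Omega_{L/F}$, in the sense of almost ring theory, is the different, and these Fitting ideals are multiplicative in exact sequences \cite[\S6.3]{gr}. Hence, if $\bigoplus_i\OO_{\overline F}/a_i$ is a subquotient of $\OO_{\overline F}\otimes\Omega_{L/F}$, then $\sum_i v(a_i)\le\mf d(L/F)$.
\item[(D4)] $\Omega_{\overline F/F}=0$ if and only if $\widehat F$ is perfectoid. In that case $H^i(F,\OO_{\overline F})$ is killed by the maximal ideal for $i>0$ \cite[\S6.6]{gr}.
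\end{enumerate}
Applying (D3) to cyclic submodules, we see that a power of $p$ kills $\Omega_{M/K}$ whenever $M/K$ has bounded different.

\subsection{Hodge--Tate pairs}
An analytic $p$-divisible group over $K$ is a commutative rigid group $G=G\langle p^\infty\rangle$ on which $p$ is finite and surjective. Put $T=T_pG$ and $\mf g=\Lie G$. By \cite[Th\'eor\`eme 0.1]{fargues}, there is a functorial equivariant map $\alpha\colon\mf g\otimes_KC(1)\to T\otimes C$ such that
\begin{equation}\label{eq.fargues}
G(C)=\big(T(-1)\otimes_{\Zp}(1+\mf m_C)\big)\times_{\log,\,T\otimes C(-1),\,\alpha}(\mf g\otimes_KC),
\end{equation}
compatibly with the identification of the torsion on both sides with $T\otimes\Qp/\Zp$.

We call $(T,\alpha)$ a \emph{Hodge--Tate pair} if $\alpha$ is injective and its cokernel is a trivial representation. The group $G$ is then \emph{dualizable} in the sense of Gerth \cite{gerth}. The generic fibre of a $p$-divisible group $H/\OO_K$ is dualizable \cite{fargues,gerth}. More precisely, the Hodge--Tate map $h\colon T_pH\otimes C\to\omega_{H^\vee}\otimes C$ is surjective with kernel the image of $\alpha$, and $\alpha$ is the transpose of the Hodge--Tate map $h^\vee$ of $H^\vee$.

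\section{Sen's theorem over an arbitrary field}\label{s.sen}

\begin{theorem}\label{thm.sen}
Let $K$ be any non-archimedean field over $\Qp$, and let $\rho\colon\Gamma\to\GL_n(\Qp)$ be a continuous representation with $\rho\otimes C$ trivial. Then the fixed field $M$ of $\Ker\rho$ has bounded different over $K$.
\end{theorem}

\begin{proof}
We will find an integer $r$ such that $\Tr_{L/K}(\OO_L)\not\subset p^r\OO_K$ for all finite $L/K$ in $M$. This gives $\mf d(L/K)\le r$. By transitivity of the trace, it suffices to treat a cofinal family of $L$, and we may replace $K$ by a finite extension. Let $\Pi=\rho(\Gamma)$, let $\mf h\subset M_n(\Qp)$ be its Lie algebra, and let $d=\dim\mf h$. We may assume $d>0$.

\emph{Step 1: an analytic cocycle.} Let $\psi=\det\mathrm{Ad}$ be the character of $\wedge^d\mf h$. By Lazard \cite[V.2.3.10, V.2.4.10]{lazard}, the continuous and the locally analytic cohomology of $\Pi$ with coefficients in $\Qp(\psi)$ both equal $H^*(\mf h,\wedge^d\mf h)^\Pi$. In degree $d$ this is $\Qp$. Represent a non-zero class by a locally analytic cocycle $\phi\colon\Pi^d\to\Qp(\psi)$ that is normalized, meaning that it vanishes whenever one argument is $1$. The class remains non-zero on each open subgroup.

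For $s\ge2$ put $\mf h_0=\mf h\cap p^sM_n(\Zp)$. Let $U_m$ be the affinoid group over $\Qp$ with $U_m(C)=\exp(p^m\mf h_0\otimes\OO_C)$. A basis of $\mf h_0$ identifies $U_0$ with the unit polydisc. The group law has coefficients in $\Zp$, and the cosets of the normal subgroup $U_m$ are the congruence classes modulo $p^m$. Take $s$ so large that $U_0(\Qp)\subset\Pi$ and that $\phi|_{U_0(\Qp)^d}$ extends to a rigid analytic function on $U_0^d$. Scale $\phi$ to have coefficients in $\Zp$. Since it is normalized, each of its monomials involves all $d$ arguments. Therefore
\begin{equation}\label{eq.order}
\phi(U_m(C)^d)\subset p^{dm}\OO_C .
\end{equation}
Put $f(g_0,\dots,g_d)=\psi(g_0)\phi(g_0^{-1}g_1,\dots,g_{d-1}^{-1}g_d)$; note that $\psi$ takes unit values on $U_0(C)$. As $\Qp$-points are Zariski dense, $f$ is a homogeneous cocycle on $U_0(C)$.

\emph{Step 2: a trivialization inside $U_0$.} By hypothesis there is $P\in\GL_n(C)$ with
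\begin{equation}\label{eq.triv}
\rho(\sigma)\sigma(P)=P\qquad(\sigma\in\Gamma).
\end{equation}
Multiply $P$ on the right by an element of $\GL_n(\Kb)$ close to $P^{-1}$, and enlarge $K$. We may then assume $P\in1+p^sM_n(\OO_C)$ and $\Pi\subset U_0(\Qp)$. Write $p^sM_n(\Zp)=\mf h_0\oplus\mf n$. Multiplication
\[ U_0(C)\times\exp(\mf n\otimes\OO_C)\to1+p^sM_n(\OO_C) \]
is bijective, because in logarithmic coordinates it is the identity modulo $p$. By uniqueness of this factorization, the first factor of $P$ again satisfies \eqref{eq.triv}. So we may assume $P\in U_0(C)$.

\emph{Step 3: approximation.} For $m\ge2$ let $M_m$ be the fixed field of $\rho^{-1}(U_m(\Qp))$. It is Galois over $K$, of degree dividing $p^{dm}$. By \eqref{eq.triv}, $\Gal(\Kb/M_m)$ fixes the coordinates of $P$ modulo $p^m$. Ax's theorem gives $P_m\in U_0(M_m)$ with $P_m\equiv P\bmod p^{m-2}$. For $\sigma\in\Pi=\Gal(M/K)$ put $\xi_\sigma=\rho(\sigma)\sigma(P_m)$. Then
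\[ \xi_{\tau\sigma}=\rho(\tau)\tau(\xi_\sigma),\qquad \xi_\sigma\equiv P\bmod p^{m-2}. \]
By the first relation, $f_m(\sigma_0,\dots,\sigma_d)=f(\xi_{\sigma_0},\dots,\xi_{\sigma_d})$ is a homogeneous cocycle of $\Pi$ with values in $M_m(\psi)$. It is cohomologous to $f|_\Pi$, through the cochain
\[ \sum_{i=0}^{d-1}(-1)^if(\rho(\sigma_0),\dots,\rho(\sigma_i),\xi_{\sigma_i},\dots,\xi_{\sigma_{d-1}}). \]
By the second relation and \eqref{eq.order}, $f_m$ takes values in $p^{d(m-2)}\OO_{M_m}$.

\emph{Step 4: the trace.} By Hahn--Banach, there is a $\Qp$-linear retraction $\ell\colon K\to\Qp$ with $\ell(\OO_K)\subset\Zp$. Let $\Lambda$ be the image of $H^d(\Pi,\Zp(\psi))$ in $H^d(\Pi,\Qp(\psi))$. It is a finitely generated $\Zp$-module. Suppose $\Tr_{M_m/K}(\OO_{M_m})\subset p^r\OO_K$. Applying $\ell\circ\Tr_{M_m/K}$ to the equality $[f]=[f_m]$ gives
\[ [M_m:K]\,[f]\in p^{r+d(m-2)}\Lambda, \]
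and so $[f]\in p^{r-2d}\Lambda$. Since $[f]\ne0$, this bounds $r$ independently of $m$.
\end{proof}

\section{Cohomology of the Faltings extension}\label{s.cohomology}

In this section $K$ need only be henselian.

\begin{proposition}\label{prop.vanishing}
The following are equivalent:
\begin{enumerate}
\item[(i)] $C(1)^\Gamma=0$;
\item[(ii)] the torsion submodule $\Omega_K^{\mathrm{tors}}$ is killed by $p^c$ for some integer $c\geq 0$;
\item[(iii)] $\iota\colon C(1)\to\EE_K$ is injective.
\end{enumerate}
If they hold, then $H^0(K,\EE_K)=H^1(K,\EE_K)=0$.
\end{proposition}

\begin{proof}
By (D1), the kernel of $\Omega_{\Kb}^{\mathrm{tors}}\to\Omega_{\Kb/K}$ is $\OO\otimes\Omega_K^{\mathrm{tors}}$. By (D2), $\Omega_{\Kb}^{\mathrm{tors}}\cong\Kb/\OO$ as an $\OO$-module. So either this kernel is killed by a power of $p$ and $\iota$ is injective, or it is everything and $\iota=0$. Thus (ii) and (iii) are equivalent. In the second case, $\Omega_K^{\mathrm{tors}}$ is non-zero and $p$-divisible by faithful flatness. Its Tate module then gives non-zero invariants in $T_p\Omega_{\Kb}\subset C(1)$. Thus (i) implies (ii). It remains to deduce the vanishing from (ii), since the vanishing and (iii) give (i).

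Call a module \emph{negligible} if it is killed by a power of $p$ depending only on $p$ and $c$. Since $\EE_K^+/p^N=\Omega_{\Kb/K}[p^N]$, it suffices by the Milnor sequence to show that
\begin{equation}\label{eq.claim}
H^i(K,\Omega_{\Kb/K}[p^N])\text{ is negligible for $i=0,1$ and all $N$.}
\end{equation}
Write $K$ as the filtered union of its subfields $F$ that are algebraically closed in $K$ and of finite transcendence degree over $\Qp$. They are henselian, and $\Omega_F^{\mathrm{tors}}$ injects into $\Omega_K^{\mathrm{tors}}$ by (D1) and (D2). The groups in \eqref{eq.claim} are the colimits of those for the $F$. We may therefore assume that $K$ has finite transcendence degree.

\emph{Step 1: coordinates.} Complete $\Omega_K/\Omega_K^{\mathrm{tors}}$ $p$-adically and invert $p$. The result is a Banach space over $\widehat K$ with a dense finite-dimensional subspace, so it has finite dimension $d$. The $\dlog u$, for $u\in\OO_K^\times$, form a bounded spanning set. Put $\eta=1/(d+1)$. Choose units $t_1,\dots,t_d$ such that the valuation of $\dlog t_1\wedge\dots\wedge\dlog t_d$ is within $\eta$ of its infimum. By Cramer's rule, the coordinate forms $\lambda_i\colon\Omega_K\to\widehat K$ for the basis $(\dlog t_i)$ satisfy $v(\lambda_i)\ge-\eta$. It follows that for all $n$
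\begin{equation}\label{eq.generate}
p^{c+1}\Omega_K\subset\sum_i\OO_K\dlog t_i+p^n\Omega_K .
\end{equation}

Choose compatible roots, and put $K_n=K(\zeta_{p^n},t_1^{1/p^n},\dots,t_d^{1/p^n})$ and $K_\infty=\bigcup K_n$. Kummer theory embeds $\Gal(K_\infty/K)$ in $\Delta=\Delta'\rtimes\Zp^\times$, where $\Delta'=\Zp(1)^d$. Let $E=\bigoplus_{i=0}^d\Zp e_i$, with $(b,a)\in\Delta$ acting by $e_0\mapsto ae_0$ and $e_i\mapsto e_i+b_ie_0$ for $i\geq1$. There are equivariant maps
\[ \beta_n\colon E\otimes\OO/p^n\to\Omega_{\Kb/K}[p^n],\qquad e_0\mapsto\dlog\zeta_{p^n},\quad e_i\mapsto\dlog t_i^{1/p^n}. \]

\emph{Step 2: $\beta_n$ has negligible kernel and cokernel.} Suppose $\sum a_ie_i$ is in the kernel. Then $\omega=a_0\dlog\zeta_{p^n}+\sum_{i\ge1} a_i\dlog t_i^{1/p^n}\in\Omega_{\Kb}$ lies in $\OO\otimes\Omega_K$. Applying $\lambda_i$ to $p^n\omega=\sum_{i\ge1} a_i\dlog t_i$ gives $v(a_i)\ge n-\eta$ for $i\ge1$. Hence $pa_0\dlog\zeta_{p^n}$ is a torsion element of $\OO\otimes\Omega_K$, and is killed by $p^c$. Using (D2), we obtain
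\begin{equation}\label{eq.relations}
v(a_0)\ge n-c-2,\qquad v(a_i)\ge n-\eta\quad(i\ge1).
\end{equation}
For the cokernel, let $\theta\in\Omega_{\Kb}$ satisfy $p^n\theta\in\OO\otimes\Omega_K$. By \eqref{eq.generate}, $p^{n+c+1}\theta=\sum a_i\dlog t_i+p^n\omega$ with $\omega\in\OO\otimes\Omega_K$. Then $p^{c+1}\theta-\omega-\sum a_i\dlog t_i^{1/p^n}$ is killed by $p^n$, so $p$ times it is a multiple of $\dlog\zeta_{p^n}$. Thus $p^{c+2}$ kills the cokernel.

We draw two consequences. First, $\Omega_{\Kb/K_\infty}$ is divisible and killed by $p^{c+2}$, so it is zero. Second, the image of $\beta_n$ is a subquotient of $\OO\otimes\Omega_{K_n/K}$. For $n\geq c+2$, (D3) and \eqref{eq.relations} therefore give
\begin{equation}\label{eq.different}
\mf d(K_n/K)>(d+1)n-c-3 .
\end{equation}

\emph{Step 3: reduction to a toric computation.} Let
\[ S_n=(\OO_K\otimes_{\Zp}\Zp[\zeta_{p^n}])[X_1,\dots,X_d]/(X_i^{p^n}-t_i), \]
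and let $\overline S_n$ be its normalization in $S_n[1/p]$, a product of copies of $\OO_{K_n}$. Denote duals for the trace form by $\vee$. The inequality \eqref{eq.different} and the Jacobian formula for $S_n^\vee$ give
\[ p^{c+3-(d+1)n}\overline S_n\subset\overline S_n^\vee\subset S_n^\vee\subset p^{-(d+1)n}S_n. \]
So $p^{c+3}\overline S\subset S$, where $S=\varinjlim S_n$ and $\overline S=\varinjlim\overline S_n$. The group $\Delta$ acts on both rings, and $\overline S$ is coinduced from the $\Gal(K_\infty/K)$-module $\OO_{K_\infty}$. By Step 2, (D4) for $K_\infty$, and Shapiro's lemma, it now suffices to show that $H^i(\Delta,E\otimes S/p^N)$ is negligible for $i=0,1$.

\emph{Step 4: the computation.} Put $A=\OO_K\otimes_{\Zp}\Zp[\mu_{p^\infty}]/p^N$. Then $S/p^N=\bigoplus_\nu At^\nu$, where $\nu$ runs through $(\mathbb Z[1/p]\cap[0,1))^d$. If $\nu\ne0$, some $\gamma\in\Delta'$ multiplies $t^\nu$ by $\zeta_p$, and $(\gamma-\zeta_p)^2=0$ on $E\otimes At^\nu$. As $\gamma$ acts trivially on $\Delta'$-cohomology, $p^2$ kills $H^*(\Delta',E\otimes At^\nu)$.

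For $\nu=0$, use $0\to A(1)\to E\otimes A\to A^d\to0$. The connecting map $A^d\to H^1(\Delta',A(1))$ is an isomorphism, so
\[ H^0(\Delta',E\otimes A)=A(1),\qquad H^1(\Delta',E\otimes A)\subset H^1(\Delta',A^d)=A(-1)^{d^2}. \]
By inflation--restriction, it remains to see that $H^*(\Zp^\times,A(\pm1))$ is negligible. Let $\gamma=1+p^2\in\Zp^\times$. By \cite[\S3.1]{tate}, $\gamma-1$ has a bounded inverse on $\Qp(\mu_{p^\infty})^\wedge(\pm1)$. Thus $\gamma-1$ divides a fixed power of $p$ in the ring of equivariant endomorphisms of $A(\pm1)$. Since $\gamma-1$ is zero on cohomology, \eqref{eq.claim} follows.
\end{proof}

\section{Proof of the main theorem}\label{s.proof}

\subsection{Construction of $I$ and $\Ib$}
Let $H/\OO_K$ be a $p$-divisible group. Let $A_n$ be the coordinate ring of $H[p^n]$, and let $D_n=\Hom_{\OO_K}(A_n,\OO_K)$ be that of its Cartier dual. The invariant differentials on $H[p^n]$ form the module $\omega_H/p^n$, and they generate $\Omega^1_{A_n/\OO_K}$. Pulling them back along $x\in H[p^n](\OO)$ gives an element of $\Lie H\otimes\Omega_{\Kb/K}[p^n]$, which is additive in $x$. The limit over $n$ is Fontaine's map
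\[ I\colon T_pH\to\Lie H\otimes\EE_K^+ . \]
It is equivariant and functorial. We also write $I$ for its $C$-linear extension, but $\Ker I$ always means the kernel on the Tate module.

\begin{lemma}\label{lem.legendre}
We have $I\circ\alpha=1\otimes\iota$.
\end{lemma}
\begin{proof}
Let $e\in A_n\otimes D_n$ be the Cartier pairing. Split $\dlog e$ into its components along the two factors, pull back along a pair of $\OO$-points, and pass to the limit. This gives
\[ \iota\langle u,w\rangle=\langle I(u),h^\vee(w)\rangle+\langle h(u),I(w)\rangle \]
for $u\in T_pH$ and $w\in T_pH^\vee$, and hence for their $C$-linear combinations. For $u=\alpha(\ell)$ we have $h(u)=0$ and $\langle u,w\rangle=\langle\ell,h^\vee(w)\rangle$. The lemma follows because $h^\vee$ is surjective.
\end{proof}

Let $G$ be as in Theorem \ref{thm.main} and let $x\in G(\OO_K)$. The construction of \cite[\S\S3--4]{hmw}, which is valid over any $p$-adically complete ring, gives an extension of $p$-divisible groups
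\[ 0\to G[p^\infty]\to G_x[p^\infty]\to\Qp/\Zp\to0 \]
that is additive in $x$ for the Baer sum. Put $T_x=T_p(G_x[p^\infty])$. The lifts $\tilde x\in T_x$ of $1\in\Zp$ are the compatible systems of $p$-power roots of $x$. So the class of $T_x$ is the Kummer class $\kappa(x)\in H^1(K,T_pG)$. Since $\Lie G_x[p^\infty]=\Lie G$, we may define $\Ib(x)$ as the class of $I(\tilde x)$ in $J_G$. By Lemma \ref{lem.legendre}, this is the map of \cite{hmw} when $K$ is a $p$-adic field.

\subsection{The kernel}\label{ss.kernel}

\begin{lemma}\label{lem.approx}
Let $W$ be a free $\Zp$-representation of $\Gamma$ of finite rank $r$. Suppose that for every $n$ there are an $\OO_K$-module $N_n$ and an equivariant $\OO$-linear map $W\otimes\OO/p^n\to\OO\otimes_{\OO_K}N_n$ whose kernel is killed by $p$. Then $W\otimes C$ is trivial.
\end{lemma}
\begin{proof}
Write $N_n$ as a filtered colimit of finitely presented modules. The equivariant map from the finite module $W/p^n$ lifts to some stage, and lifting can only shrink the kernel. So we may assume that $N_n$ is a finite sum of modules $\OO_K/a$. The $p^n$-torsion of $\OO/a$ embeds equivariantly in $\OO/p^n$. We obtain an equivariant map $W\otimes\OO/p^n\to(\OO/p^n)^k$ with kernel killed by $p$. For $n\ge2$ its elementary divisors divide $p$, so some $r\times r$ minor of a lift has valuation at most $r$. If $\rho$ denotes the matrix representation on $W$, this gives $P_n\in M_r(\OO)$ with
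\[ v(\det P_n)\le r,\qquad\sigma(P_n)\equiv P_n\rho(\sigma)\bmod p^n . \]

We modify these matrices so that they converge. Start with $Q_{n}=P_{n}$ for one $n>3r+2$. Suppose $Q_n\in M_r(\OO)$ has $v(\det Q_n)\le r$ and $\sigma(Q_n)\equiv Q_n\rho(\sigma)\bmod p^{n-r}$. Then $Q_nP_{n+1}^{-1}\in p^{-r}M_r(\OO)$ is invariant modulo $p^{n-2r}$. By Ax's theorem it is congruent modulo $p^{n-2r-2}$ to some $B\in p^{-r}M_r(\OO_K)$. Put $Q_{n+1}=BP_{n+1}$. Then $Q_{n+1}\equiv Q_n\bmod p^{n-2r-2}$, and $Q_{n+1}$ has the two properties above for $n+1$. The limit $Q\in\GL_r(C)$ satisfies $\sigma(Q)=Q\rho(\sigma)$, so it trivializes $W\otimes C$.
\end{proof}

\begin{proposition}\label{prop.kernel}
Let $H/\OO_K$ be a $p$-divisible group and let $W=\Ker I\subset T_pH$. Then $W\otimes C$ is trivial and $W=(T_pH)^\bd$.
\end{proposition}
\begin{proof}
By (D1) and flatness of $D_n$, there is an exact sequence
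\[ 0\to\OO\otimes_{\OO_K}\Omega^1_{D_n/\Zp}\to\Omega^1_{(\OO\otimes_{\OO_K} D_n)/\Zp}\to\Omega_{\Kb/K}\otimes_{\OO_K}D_n\to0 . \]
A point $x\in H[p^n](\OO)$ is a character of the Cartier dual, and so is a unit of $\OO\otimes D_n$. Explicitly, $x=\sum_jx(f_j)\otimes f_j^\vee$ for dual bases of $A_n$ and $D_n$. The map $x\mapsto\dlog x$ to the middle term is additive and equivariant. If $x$ comes from $W$, then every $d(x(f_j))$ vanishes in $\Omega_{\Kb/K}$, so $\dlog x$ lies in the left term. We get an equivariant map
\[ W\otimes\OO/p^n\to\OO\otimes_{\OO_K}\Omega^1_{D_n/\Zp}. \]

We claim that $p$ kills its kernel. As $W$ is saturated, a basis $w_1,\dots,w_r$ of $W/p^n$ admits dual points $y_1,\dots,y_r\in H^\vee[p^n](\OO)$, with $e(w_i,y_j)=\zeta_{p^n}^{\delta_{ij}}$. Suppose $\sum a_i\dlog w_i=0$. Pulling back along $y_j\colon\OO\otimes D_n\to\OO$ gives $a_j\dlog\zeta_{p^n}=0$ in the module $\Omega_{\Kb}$ of absolute differentials. By (D2), $v(a_j)\ge n-1$, as claimed.

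By Lemma \ref{lem.approx}, $W\otimes C$ is trivial. Theorem \ref{thm.sen} then gives $W\subset(T_pH)^\bd$. Conversely, let $w\in T_pH$ be defined over an extension $M$ with bounded different. All components of $I(w)$ come from $\Lie H\otimes\Omega_{M/K}$, so one power of $p$ kills them all. Since $\EE_K^+$ is torsion-free, $I(w)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}\textup{(1)}]
The first assertion is Proposition \ref{prop.kernel} for $G[p^\infty]$. Next, $\Ib(x)=0$ if and only if $I(\tilde x)=0$ for some system of roots $\tilde x$. By Proposition \ref{prop.kernel} for $G_x[p^\infty]$, this means $\tilde x\in T_x^\bd$.
\end{proof}

If $(T_pG)^\bd=0$, such an $\tilde x$ is unique and hence invariant. This justifies the first claim of Remark \ref{rem.main}(1).

\subsection{The image}

\begin{lemma}\label{lem.exp}
Suppose $C(1)^\Gamma=0$, and let $G/K$ be a dualizable analytic $p$-divisible group. Then $\kappa(G(K))$ is the set of exponential classes in $H^1(K,T_pG)$.
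\end{lemma}
\begin{proof}
First, $C(j)^\Gamma=0$ for all $j\ne0$. Indeed, a $j$th root of a non-zero invariant would be an element of $C(1)$ fixed by an open subgroup, so $C(1)$ would be trivial.

Put $T=T_pG$. We use the fundamental exact sequence $0\to\Qp\to B_e\to B_\dR/B_\dR^+\to0$, in which the preimage of $C(-1)=t^{-1}B_\dR^+/B_\dR^+$ is $(\varprojlim_p(1+\mf m_C))(-1)$ \cite{ff}. With it, \eqref{eq.fargues} becomes an exact sequence
\begin{equation}\label{eq.fundamental}
0\to G(C)\to(T\otimes B_e)/T\to(T\otimes B_\dR/B_\dR^+)/\alpha(\mf g\otimes C)\to0 .
\end{equation}
Since $G$ is dualizable, the last term has an exhaustive increasing filtration with graded pieces of the form $C(-j)$, $j\ge1$. So it has no invariants, and $G(K)=((T\otimes B_e)/T)^\Gamma$. If $b\in T\otimes B_e$ lifts $x\in G(K)$, then the classes of the $b/p^n$ are compatible roots of $x$. Hence $\kappa(x)$ is the class of $\sigma\mapsto\sigma b-b$. The classes of this form are exactly the exponential ones.
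\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}\textup{(2)}]
The connecting map
\begin{equation}\label{eq.boundary}
\partial\colon J_G^\Gamma\to H^1(K,I(T_pG)),\qquad y\mapsto[T_y],
\end{equation}
is injective, because $\EE_K^\Gamma=0$ by Proposition \ref{prop.vanishing}. By construction, $\Ib(x)$ is invariant and $\partial\Ib(x)=I_*\kappa(x)$. Now apply Lemma \ref{lem.exp} to the generic fibre of $G[p^\infty]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}\textup{(3)}]
Here $\iota=0$, by Proposition \ref{prop.vanishing}. So for $G=\mu_{p^\infty}$ we have $J_G=\EE_K$, and every element of $\EE_K^\Gamma$ satisfies (a) and (b). But $\Ib$ takes values in the $p$-adically separated module $\EE_K^+$. If the conclusion of (2) holds, the $K$-vector space $\EE_K^\Gamma$ must therefore vanish.

For $u\in\OO_K^\times$ the element $(\dlog u^{1/p^n})_n$ is invariant, since $\iota=0$. Hence it is zero. Any $\theta\in\Omega_{\Kb}$ satisfies $p^n\theta=\sum a_i\dlog u_i$ for some $n$ and some $u_i\in\OO_K^\times$. It thus differs from $\sum a_i\dlog u_i^{1/p^n}$ by a torsion element, and maps to zero in $\Omega_{\Kb/K}$. So $\Omega_{\Kb/K}=0$, and $K$ is perfectoid by (D4).
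\end{proof}

\section{Bad reduction and families}\label{s.other}

\subsection{Proof of Theorem \ref{thm.bad}}
Assume $C(1)^\Gamma=0$, and let $(T,\alpha)$ be a Hodge--Tate pair. By Proposition \ref{prop.vanishing}, $\Hom_C(\operatorname{Coker}\alpha,\mf g\otimes\EE_K)$ has no $H^0$ or $H^1$. So there is a unique equivariant $C$-linear map
\[ I\colon T\otimes C\to\mf g\otimes\EE_K\quad\text{with}\quad I\circ\alpha=1\otimes\iota . \]
Uniqueness makes it functorial. By Lemma \ref{lem.legendre}, it is Fontaine's map for groups over $\OO_K$.

Let $W$ be its kernel on $T$. As $\iota$ is injective, $W\otimes C$ embeds in $\operatorname{Coker}\alpha$, and so is trivial. Theorem \ref{thm.sen} gives $W\subset T^\bd$. Conversely, let $M/K$ have bounded different. Then $\EE_K\to\EE_M$ is injective, so the henselian field $M$ satisfies (iii) of Proposition \ref{prop.vanishing}. Hence $\EE_K$ has no $\Gal(\Kb/M)$-invariants. This shows that $W=T^\bd$.

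\begin{lemma}\label{lem.abeloid}
Let $G/K$ be semi-abeloid, let $x\in G(K)$, and let $T_x$ be the extension of $\Zp$ by $T_pG$ with class $\kappa(x)$. Then $(T_pG,\alpha)$ and $(T_x,\alpha)$ are Hodge--Tate pairs.
\end{lemma}
\begin{proof}
It suffices to treat $T_x$, and we may enlarge $K$ by a finite extension. For a torus, $\alpha$ is an isomorphism, so dividing by a subtorus changes neither its kernel nor its cokernel. We may thus assume that $G$ is abeloid. By \cite[Chapter 7]{lutkebohmert}, we may further assume that $G=E/Y$, where $Y$ is a lattice and $E$ is an extension of an abeloid variety $B$ with good reduction by a torus $R$, and that $x$ lifts to $E(K)$. Then $T_x$ is the Tate module of the $1$-motive $Y\oplus\mathbb Z\to E$, and $\Lie G=\Lie E$. The quotient $T_x/T_pR$ is the Tate module of $Y\oplus\mathbb Z\to B$. This is a formal $1$-motive over $\OO_K$, so by \cite[\S3]{hmw} it has a $p$-divisible group over $\OO_K$, with Lie algebra that of $B$. The claim follows from the Hodge--Tate sequence of this group.
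\end{proof}

For $G$ as in Theorem \ref{thm.bad}, the map \eqref{eq.boundary} is bijective by Proposition \ref{prop.vanishing}. Define $\Ib=\partial^{-1}\circ I_*\circ\kappa$; this agrees with the earlier definition. Its kernel consists of the $x$ for which $\kappa(x)$ comes from $H^1(K,(T_pG)^\bd)$. The image of $G\langle p^\infty\rangle(K)$ is given by Lemma \ref{lem.exp}. If $G$ is semi-abeloid, Lemma \ref{lem.abeloid} extends $I$ to $T_x$, with kernel $T_x^\bd$. Then $I(\tilde x)$ represents $\Ib(x)$, and we conclude as in \S\ref{ss.kernel}. \qed

\subsection{Families}
Let $K$ be a $p$-adic field and let $X/K$ be a smooth rigid analytic variety. Its Faltings extension is the sheaf $\EE_X=\gr^1\OO\mathbb B_\dR^+$ on $X_\proet$, an extension of $\Omega^1_X\otimes\widehat\OO$ by $\widehat\OO(1)$ \cite[Corollary 6.14]{scholze}. By \cite[Theorem 3.13]{gerth}, an analytic $p$-divisible group $G/X$ is described by the sheaf version of \eqref{eq.fargues}. It is dualizable if $\alpha$ is injective and its cokernel comes from a vector bundle on $X$. Examples are the generic fibres of $p$-divisible groups on a formal model, and $A\langle p^\infty\rangle$ for a family of abeloid varieties $A/X$ \cite{gerth}. We define exponential extensions using the period sheaf $\mathbb B_e$.

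\begin{theorem}\label{thm.families}
Let $G/X$ be dualizable, and suppose that $(T_pG_s)^\bd=0$ at each classical point $s$. There is a canonical injection $T_pG\to\Lie G\otimes\EE_X$ and a canonical homomorphism
\[ \Ib\colon G(X)\to H^0\big(X_\proet,(\Lie G\otimes\EE_X)/T_pG\big). \]
Its kernel is the group of $p$-divisible elements of $G(X)$. Its image is the set of $y$ for which $T_y$ is exponential.
\end{theorem}
\begin{proof}
Let $\nu$ be the projection to the \'etale site. For $j\ne0$ we have $R\nu_*\gr^j\OO\mathbb B_\dR=0$ \cite[Proposition 6.16]{scholze}, and hence $\nu_*\widehat\OO(j)=0$. By \cite[Corollary 6.15]{scholze}, the quotient $\gr^1\OO\mathbb B_\dR/\EE_X$ has an exhaustive increasing filtration with graded pieces $\operatorname{Sym}^j\Omega_X^1\otimes\widehat\OO(1-j)$, $j\ge2$. So $\nu_*$ kills this quotient, and $\nu_*\EE_X=R^1\nu_*\EE_X=0$. Thus $\mathcal V\otimes\EE_X$ has no $H^0$ or $H^1$, for any vector bundle $\mathcal V$ on $X$.

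As above, there is a unique $\widehat\OO$-linear map $I\colon T_pG\otimes\widehat\OO\to\Lie G\otimes\EE_X$ such that $I\circ\alpha$ is the inclusion. By uniqueness and functoriality of $\EE_X$, it specializes at a classical point $s$ to the map $I$ of $G_s$. So a local section of $T_pG$ killed by $I$ vanishes above all classical points. These points are dense, and the section is zero.

The connecting map from the target of $\Ib$ to $H^1(X_\proet,T_pG)$ is bijective. Define $\Ib$ by composing the Kummer map with its inverse. The kernel is that of the Kummer map, which is the group of $p$-divisible elements. The fundamental exact sequence and \eqref{eq.fundamental} hold as sequences of sheaves (see \cite[\S II.2]{fs}), and $\nu_*\widehat\OO(-j)=0$ for $j\geq1$. So the proof of Lemma \ref{lem.exp} gives the image.
\end{proof}

\section{Rigid analytic subvarieties of the target}\label{s.geometry}

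For a smooth rigid curve $Y/C$, there is a functorial map
\[ \HT\colon H^1(Y,\Zp(1))\to H^1(Y_\proet,\widehat\OO(1))\to\Omega^1(Y) \]
that sends the Kummer class of a unit $u$ to $\dlog u$ \cite[\S3.3]{survey}. If $Y$ is an affinoid with a toric chart, such as a closed disc or annulus, then its image is bounded. Indeed, it factors through $H^1(Y_\proet,\widehat\OO^+(1))$, whose image is bounded by the computation in \cite[Lemmas 5.5 and 5.6]{scholze}.

\begin{lemma}\label{lem.disc}
Let $Y$ be an open disc or an open annulus, and let $c\in H^1(Y,\Zp(1))$ satisfy $\HT(c)=0$. Then every reduction $c_n\in H^1(Y,\mu_{p^n})$ is zero.
\end{lemma}
\begin{proof}
Let $Y''\subset Y'\subset Y$ be concentric closed discs or annuli with coordinate $z$, with $Y''$ strictly inside $Y'$. It suffices to prove the vanishing on each such $Y''$. As $\operatorname{Pic}Y'=0$, the class $c_n|_{Y'}$ is the Kummer class of a unit $u_n$. Then $c|_{Y'}-\kappa(u_n)$ is divisible by $p^n$, so $\dlog u_n=O(p^n)$ on $Y'$. Here and below, the constants are independent of $n$.

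Write $u_n=az^m(1+w)$ with $|w|<1$, where $m=0$ for a disc. Let $g=\sum_{j\ne0}g_jz^j$ be $\log(1+w)$ without its constant term. Then $\dlog u_n=m\dlog z+dg$. So $m=O(p^n)$, and $jg_jz^j=O(p^n)$ on $Y'$ uniformly in $j$. Passing to $Y''$ shrinks $z^j$ exponentially in $j$, while the $p$-adic norm of $1/j$ grows at most linearly. Hence $g=O(p^n)$ on $Y''$. For large $n$, the unit $u_n|_{Y''}$ is therefore a constant times $z^m\exp(g)$. This is a $p^{n-k}$th power, with $k$ independent of $n$. So $c_{n-k}|_{Y''}=0$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.question}]
Put $\mf g=\Lie G[1/p]$ and $T=I(T_pG)\subset\mf g\otimes C(1)$. By \cite{tate}, $T$ has no invariants under inertia. The Hodge--Tate decomposition of $T_pG$ gives
\begin{equation}\label{eq.HT}
T\otimes C\cong(\mf g\otimes C(1))\oplus C^k,
\end{equation}
where the first projection is induced by the inclusion. A map $f\colon X\to\mathcal J_G$ is a pro-\'etale $T$-torsor $P\to X$ with an equivariant map $z\colon P\to\mf g\otimes\mathbb G_a(1)$.

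We claim that if $X$ is connected and $f$ vanishes at one classical point, then $f=0$. The theorem follows: after a finite Galois extension we can subtract the value of $f$ at a rational point, so $f$ is constant, and the constant descends to $K$.

\emph{Step 1: smooth affinoid curves.} Every geometric component of $X$ contains a point above the given one. After a finite extension, we may therefore assume that $X$ is geometrically connected and has a semistable formal model $\mf X$. Let $\mf X_0$ be its geometric special fibre.

The class $\HT[P]\in T\otimes\Omega^1(X_C)(-1)$ is $\Gamma$-invariant. Its first component in \eqref{eq.HT} vanishes, because $z$ trivializes the push-out of $P$. Its second component vanishes because, by Tate's theorem,
\begin{equation}\label{eq.twist}
(\Omega^1(X)\widehat\otimes_KC(j))^\Gamma=0\qquad(j\ne0).
\end{equation}
The formal fibres of $X_C$ at closed points of $\mf X_0$ are open discs and annuli. By Lemma \ref{lem.disc}, each finite cover $P_n=P/p^nT$ splits over all of them.

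Let $A$ be the affinoid algebra of an affine open of $\mf X_{\OO_C}$, and let $B$ be that of its preimage in $P_{n,C}$. The ring $B^\circ$ is finite over $A^\circ$, and the formal fibres of $B$ are connected \cite[Satz 6.1]{bosch}. So the closed points of $\operatorname{Spec}B^\circ$ above a closed point of $\mf X_0$ correspond to the sheets over its formal fibre, and $T/p^n$ permutes them freely. Hence $B^\circ$ is \'etale over its ring of invariants $A^\circ$. Thus $P_C$ comes from a torsor on $\mf X_0$.

The monodromy of $P_C$ is now a $\Gamma$-equivariant homomorphism $\pi_1(\mf X_0)^{\mathrm{ab}}\to T$. Inertia acts trivially on the source and has no invariants on the target. So the monodromy is zero, and $P_C$ has a section. Restricting $z$ to it gives $z_0\in\mf g\otimes\OO(X_C)(1)$, with $\sigma z_0-z_0\in T$ constant for all $\sigma\in\Gamma$. Then $dz_0$ is invariant, so it is zero by \eqref{eq.twist}. Thus $f_C$ is constant, and it is zero because it vanishes at one point.

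\emph{Step 2: the general case.} We may assume that $X$ is a connected affinoid. Any two classical points of $X$ are joined by a chain of connected affinoid curves defined over finite extensions \cite[Theorem 6.1.1]{dejong}. Applying Step 1 to their normalizations, we see that $f$ vanishes at every classical point.

The points of $P_C$ lying above classical points of $X$ are dense, since $|P_C|$ is the limit of the spaces $|P_{n,L}|$, for $L/K$ finite, along surjective maps. At these points $z$ takes values in $T$. But $T$ is a compact set of classical points of the affine space $\mf g\otimes\mathbb G_{a,C}(1)$, and so it is a closed subdiamond. Hence $z$ factors through $T$ over $C$, which means that $f=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ax} J.~Ax. Zeros of polynomials over local fields---the Galois action. \emph{J. Algebra}, 15:417--428, 1970.

\bibitem{bk} S.~Bloch and K.~Kato. $L$-functions and Tamagawa numbers of motives. In \emph{The Grothendieck Festschrift, Vol.~I}, pages 333--400. Birkh\"auser, 1990.

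\bibitem{bosch} S.~Bosch. Eine bemerkenswerte Eigenschaft der formellen Fasern affinoider R\"aume. \emph{Math. Ann.}, 229:25--45, 1977.

\bibitem{dejong} A.~J. de Jong. Crystalline Dieudonn\'e module theory via formal and rigid geometry. \emph{Publ. Math. IH\'ES}, 82:5--96, 1995.

\bibitem{fargues} L.~Fargues. Groupes analytiques rigides $p$-divisibles. \emph{Math. Ann.}, 374:723--791, 2019.

\bibitem{ff} L.~Fargues and J.-M. Fontaine. Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique. \emph{Ast\'erisque}, 406, 2018.

\bibitem{fs} L.~Fargues and P.~Scholze. Geometrization of the local Langlands correspondence. arXiv:2102.13459.

\bibitem{fontaine} J.-M. Fontaine. Formes diff\'erentielles et modules de Tate des vari\'et\'es ab\'eliennes sur les corps locaux. \emph{Invent. Math.}, 65:379--409, 1982.

\bibitem{gr} O.~Gabber and L.~Ramero. \emph{Almost ring theory}. Lecture Notes in Math. 1800. Springer, 2003.

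\bibitem{gerth} L.~Gerth. A Dieudonn\'e theory for analytic $p$-divisible groups and applications to Shimura varieties. arXiv:2602.05764.

\bibitem{he1} T.~He. Faltings extension and Hodge--Tate filtration for abelian varieties over $p$-adic local fields with imperfect residue fields. arXiv:2003.09687.

\bibitem{he2} T.~He. Perfectoidness via Sen theory and applications to Shimura varieties. \emph{J. Amer. Math. Soc.}, doi:10.1090/jams/1060; arXiv:2407.14488.

\bibitem{hmw} S.~Howe, J.~S. Morrow, and P.~Wear. The conjugate uniformization via 1-motives. arXiv:2208.10551.

\bibitem{hyodo} O.~Hyodo. On the Hodge--Tate decomposition in the imperfect residue field case. \emph{J. Reine Angew. Math.}, 365:97--113, 1986.

\bibitem{imz} A.~Iovita, J.~S. Morrow, and A.~Zaharescu. On $p$-adic uniformization of abelian varieties with good reduction. \emph{Compos. Math.}, 158, 2022; arXiv:2107.09165.

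\bibitem{lazard} M.~Lazard. Groupes analytiques $p$-adiques. \emph{Publ. Math. IH\'ES}, 26, 1965.

\bibitem{lutkebohmert} W.~L\"utkebohmert. \emph{Rigid geometry of curves and their Jacobians}. Springer, 2016.

\bibitem{nd} K.-H. Nguyen-Dang. \emph{On $p$-adic uniformization of abelian varieties}. PhD thesis, Universit\`a di Padova, 2024.

\bibitem{nsz} K.-H. Nguyen-Dang, X.~Shen, and H.~Zhao. Rigid analytic 1-motives and conjugate uniformization of abeloid varieties. arXiv:2608.25424.

\bibitem{ohkubo} S.~Ohkubo. The $p$-adic monodromy theorem in the imperfect residue field case. \emph{Algebra Number Theory}, 7(8), 2013.

\bibitem{raynaud} M.~Raynaud. Sch\'emas en groupes de type $(p,\dots,p)$. \emph{Bull. Soc. Math. France}, 102:241--280, 1974.

\bibitem{scholze} P.~Scholze. $p$-adic Hodge theory for rigid-analytic varieties. \emph{Forum Math. Pi}, 1:e1, 2013. Corrigendum, 4:e6, 2016.

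\bibitem{survey} P.~Scholze. Perfectoid spaces: a survey. In \emph{Current developments in mathematics 2012}, pages 193--227. International Press, 2013.

\bibitem{sen} S.~Sen. Continuous cohomology and $p$-adic Galois representations. \emph{Invent. Math.}, 62:89--116, 1980.

\bibitem{tate} J.~Tate. $p$-divisible groups. In \emph{Proc. Conf. Local Fields (Driebergen, 1966)}, pages 158--183. Springer, 1967.

\end{thebibliography}

\end{document}
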